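# One row and one shelf: a short proof for contiguous monotone moldable job scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jansen and Ohnesorge gave a $(1.4593+\varepsilon)$-approximation for contiguous monotone moldable job scheduling that runs in time $O(nm\log\frac1\varepsilon)$. Edler, Jansen and Ohnesorge refined its analysis to $1.4353+\varepsilon$. We prove the stronger result from scratch, with a simpler algorithm and a much shorter analysis. We place one sorted row of jobs at time $0$ and put all remaining big jobs on a single shelf above it. One area estimate shows that some shelf height works.

## 1. Introduction

There are $n$ jobs and $m$ identical machines, numbered $1,\dots,m$. Job $j$ runs without interruption on a number $k$ of machines of our choice, and then takes time $t(j,k)>0$. Each machine runs at most one job at a time. The jobs are *monotone*: $t(j,k)$ is non-increasing in $k$, and the *work* $w(j,k)=k\,t(j,k)$ is non-decreasing in $k$.

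A schedule is *contiguous* if every job uses consecutive machines. We write $\mathrm{OPT}$ for the least makespan over all schedules, contiguous or not. Arithmetic operations and evaluations of $t$ take unit time.

**Previous results.** Mounié, Rapine and Trystram [9] obtained the ratio $\frac32+\varepsilon$ in time $O(nm\log\frac1\varepsilon)$. Later work reduced the running time [4, 2] and removed the $\varepsilon$ [10]. Jansen and Ohnesorge [5] reached $1.4593+\varepsilon$ in time $O(nm\log\frac1\varepsilon)$, with contiguous schedules. The best ratio known for this running time is $\lambda^*+\varepsilon$, due to Edler, Jansen and Ohnesorge [1], where

$$\lambda^*=\frac{2\sqrt e}{2\sqrt e-1}=1.43526\ldots$$

With far larger running times, one can achieve $1+\varepsilon$ without contiguity [7, 4] and $\frac54+\varepsilon$ with it [6].

We give a new proof of the following statement, which contains the main theorem of [5] and its improvement in [1].

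**Theorem 1.** *Fix $\lambda\in[\lambda^*,\frac32]$. For every $\varepsilon\in(0,\frac12]$, a contiguous schedule of makespan at most $(\lambda+\varepsilon)\,\mathrm{OPT}$ can be computed in time $O(nm\log\frac1\varepsilon)$.*

To keep all arithmetic rational, choose $\lambda$ rational. For example, $\lambda=\frac{23}{16}=1.4375$ is admissible.

**What is new.** The new contributions are the algorithm and its proof. The ratio is that of [1].

The proof in [5] builds a possibly infeasible three-shelf schedule, applies three transformation rules, and then runs one of two repair algorithms. Its analysis treats three ranges for the number of idle machines, each with its own contiguity argument. The last range requires minimising a parametrised integral, together with a numerical table for $m<6$. The proof in [1] keeps this algorithm and its structural lemma. It treats one job and several jobs on the top shelf separately, and analyses the one-job case more finely.

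We replace the repair phase by a single shelf of variable height. Suppose the big jobs missing from the bottom row have total work $W$, and the first job that failed to fit there has work $z$. Lemma 5 finds an empty rectangle of area at least $2W-z$ above the row. This area pays for rounding all widths up to integers, however many jobs there are. Contiguity is automatic because the row is sorted.

**What is borrowed.** The following ideas come from earlier work.

- The search over makespan guesses is from Hochbaum and Shmoys [3]. The initial estimate follows the idea of Ludwig and Tiwari [8].
- Choosing allotments by a knapsack, pairing short jobs, moving jobs onto idle machines and inserting small jobs last are from [9].
- The three-class knapsack with thresholds $\frac37$ and $\frac47$, the treatment of medium jobs in Lemma 4, and the comparison of machine loads with a hyperbola are from [5].

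Everything we use is proved below.

**Constants.** Put $a=\lambda-1$. We need only

$$\tfrac{10}7\le\lambda\le\tfrac32\qquad\text{and}\qquad \int_a^{\lambda/2}\frac{dy}{y}=\ln\frac{\lambda}{2a}\le\frac12. \tag{1}$$

The last inequality holds because $\lambda/(2\lambda-2)$ decreases in $\lambda$ and equals $\sqrt e$ at $\lambda^*$. The bounds on $\lambda$ give

$$\tfrac37\le a<\tfrac47<\tfrac\lambda2<\tfrac67\le 2a .$$

## 2. The relaxation

Let $d>0$ be a guess for the makespan. An *allotment* chooses for each job $j$ a number $k_j\in\{1,\dots,m\}$ with $t(j,k_j)\le d$. This gives the job a class and a *size*:

| class | $t(j,k_j)$ lies in | size |
|---|---|---|
| flat | $(0,\frac37d]$ | $0$ |
| medium | $(\frac37d,\frac47d]$ | $k_j/2$ |
| tall | $(\frac47d,d]$ | $k_j$ |

The allotment is *$d$-good* if its total work is at most $md$ and its total size is at most $m$.

**Lemma 2.** *If $d\ge\mathrm{OPT}$, a $d$-good allotment exists. For any $d$, we can find one or decide that none exists in time $O(nm)$.*

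*Proof.* Take the allotment of an optimal schedule. Its work is at most $md$. Charge each machine $1$ for every tall job it runs and $\frac12$ for every medium job. The charges sum to the total size. No machine runs two tall jobs, a tall and a medium job, or three medium jobs. So each machine is charged at most $1$.

For each job and each class, the least $k$ in that class minimises both size and work. Thus each job has at most three relevant options, found in time $O(m)$. Dynamic programming over the jobs now gives the least total work for every total size in $\{0,\frac12,1,\dots,m\}$ in time $O(nm)$. ∎

The next two sections prove the following.

**Proposition 3.** *Given a $d$-good allotment, a contiguous schedule of makespan at most $\lambda d$ can be built in time $O(nm)$.*

## 3. Building the schedule

Scale time so that $d=1$, and write $w_j=w(j,k_j)$. Then $w_j\le k_j$ and $\sum_j w_j\le m$.

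By monotonicity, job $j$ takes time at most $w_j/b$ on any $b\le k_j$ machines. It therefore suffices to reserve for each job a rectangle of **area $w_j$ and integer width at most $k_j$**. Here width counts consecutive machines and height is time. The rectangles must not overlap and must lie between times $0$ and $\lambda$. From now on we identify jobs with their rectangles.

Call $j$ *small* if $w_j\le a$, and *big* otherwise. Two disjoint kinds of big jobs will be paired:

- a *light* job has $a<w_j\le\lambda/2$;
- a *triple* is a medium job with $k_j=3$, so that $\frac97<w_j\le\frac{12}7$.

### Step 1: the row

Given a set $B$ of big jobs, form rectangular *blocks* as follows.

1. Stack the light jobs in pairs, each pair with width $1$. These blocks have height in $(2a,\lambda]$. An unpaired light job is called the *leftover job*. It belongs to no block.
2. Stack the triples in pairs, each pair with width $3$. These blocks have height in $(\frac67,\frac87]$.
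3. Every remaining non-light job, including an unpaired triple, is a block by itself, of width $b=\lceil w_j/\lambda\rceil\le k_j$.

In rule 3, the height is $w_j>\lambda/2$ if $b=1$, and it exceeds $\lambda(b-1)/b\ge\lambda/2$ if $b\ge2$. Hence

$$\text{every block has height in }(\lambda/2,\lambda]. \tag{2}$$

To obtain the *row* of $B$, place the blocks side by side at time $0$, in order of non-decreasing height, ending at machine $m$. Then put the leftover job, if any, on machine $1$ as early as possible. It either has that machine to itself or sits on a lowest block.

We say that $B$ *fits* if the blocks have total width at most $m$ and the leftover job, if any, ends by time $\lambda$.

**Lemma 4.** *The set of all big jobs that are not flat fits.*

*Proof.* We compare the width of each block with the total size of its jobs. For pairs and for tall jobs, the width is at most the size.

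A medium job forming its own block has $k_j\ge2$, because it is not light. Since $w_j\le\frac47k_j$ and $\lambda\ge\frac{10}7$, its width is at most $\lceil 2k_j/5\rceil$. This is at most $k_j/2$ for $k_j=2$ and $k_j=4$. The same holds for $k_j\ge5$, where $2k_j/5\le(k_j-1)/2\le\lfloor k_j/2\rfloor$.

So the only block whose width can exceed its size is an unpaired triple of width $2$, and the excess is $\frac12$. The total width is therefore at most $m+\frac12$. Being an integer, it is at most $m$.

Suppose the leftover job sits on a block. Then the total width is exactly $m$. The leftover job has size at least $\frac12$, so by the comparison above its size is exactly $\frac12$ and there is a triple of width $2$. Thus the leftover job has height at most $\frac47$. The triple, and hence a lowest block, has height at most $\frac67$. The leftover job ends by time $\frac{10}7\le\lambda$. ∎

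### Step 2: extend the row

Start with the set $B$ of Lemma 4. Add the big flat jobs one at a time, in any order, as long as $B$ still fits. Existing blocks are kept intact. A light job pairs with the leftover job if there is one, and otherwise becomes the leftover job. A non-light job forms a new block, which is inserted in sorted position.

If all big flat jobs are added, go to Step 4. Otherwise stop at the first job $j^*$ that cannot be added, and fix the row of $B$, without $j^*$. Let $F$ be the set of big jobs outside $B$. All of them are flat, and $j^*\in F$. Put

$$z=w_{j^*},\qquad W=\sum_{j\in F}w_j,\qquad R=2W-z\ \ge z.$$

### Step 3: the shelf

Let $\ell_i$ be the load of machine $i$ in the row, and let

$$N(y)=\#\{i:\ell_i\le\lambda-y\}.$$

Since $\ell_2\le\dots\le\ell_m$, the machines counted by $N(y)$ are consecutive, whether or not machine $1$ is among them. They provide an empty shelf of width $N(y)$ between times $\lambda-y$ and $\lambda$.

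**Lemma 5 (shelf lemma).** *There is $y\in[a,\lambda/2]$ with $y\,N(y)\ge R$.*

We prove this in Section 4. Take such a $y$, and give each $j\in F$ the width $\lceil w_j/y\rceil$, so that its height is at most $y$. This width is at most $k_j$, because $w_j\le\frac37k_j\le yk_j$.

We have $w_j/y>2a/\lambda>\frac12$ for every $j\in F$, and $\lceil u\rceil\le2u$ whenever $u\ge\frac12$. Use this bound for all jobs but $j^*$, and use $\lceil u\rceil<u+1$ for $j^*$:

$$\sum_{j\in F}\Big\lceil\frac{w_j}y\Big\rceil<\frac{2(W-z)}y+\frac zy+1=\frac Ry+1\le N(y)+1 .$$

The left side is an integer, so it is at most $N(y)$. Place the jobs of $F$ side by side on the shelf, each ending at time $\lambda$.

### Step 4: the small jobs

On every machine, the unreserved time in $[0,\lambda]$ is now a single, possibly empty, interval. Take the small jobs one at a time. The area reserved so far is less than $m$, so some machine has a free interval longer than $\lambda-1=a$. Put the job at the start of that interval, with width $1$. The free time on that machine remains an interval.

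All jobs are now scheduled on consecutive machines and end by time $\lambda$.

### Running time

Whether $B$ fits depends only on the total block width, the least block height and the leftover job. These are updated in constant time per job. The final row has at most $\min(n,m)$ blocks, so sorting it takes time $O(nm)$.

In Step 3, raising $y$ to the nearest value of the form $\lambda-\ell_i$ or $\lambda/2$ does not change $N(y)$. So only these values need testing. There are $O(n)$ distinct ones, and each test takes time $O(m)$. Step 4 takes time $O(m)$ per job.

This proves Proposition 3, given Lemma 5.

## 4. Proof of the shelf lemma

Suppose that $N(y)<R/y$ for all $y\in[a,\lambda/2]$. Then

$$\Delta:=\int_a^{\lambda/2}\Big(\frac Ry-N(y)\Big)\,dy>0 .$$

The row has area at most $m-W$, so it leaves idle area at least $W$ before time $1$. Let $E$ be the idle area before time $\lambda/2$. Since $N(y)$ machines are idle at time $\lambda-y$, the idle area between times $\lambda/2$ and $1$ is $\int_a^{\lambda/2}N(y)\,dy$. By (1),

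$$W\le E+\int_a^{\lambda/2}N(y)\,dy\le E+\frac R2-\Delta=E+W-\frac z2-\Delta .$$

That is,

$$E\ \ge\ \frac z2+\Delta\ >\ \frac z2. \tag{3}$$

Let $p$ be the number of machines that carry no block. By (2), only these machines contribute to $E$, so $E\le p\lambda/2$. Then (3) gives $z<p\lambda$. In particular $p\ge1$.

Now consider why $j^*$ could not be added. It is not light: a light job would either pair with the leftover job in a block of width $1\le p$, or become the leftover job on the empty machine $1$. So $j^*$ would form a block of width $\lceil z/\lambda\rceil\le p$.

Only one reason for failure remains. This block has width exactly $p$, and there is a leftover job which then overruns time $\lambda$ on a lowest block. Let $x\in(a,\lambda/2]$ be the height of that job. Then every block, including that of $j^*$, is higher than $\lambda-x$. In particular,

$$z>(p-1)\lambda\qquad\text{and}\qquad z>p(\lambda-x).$$

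In the row of $B$ the leftover job is alone on machine $1$, so $E=p\lambda/2-x$.

**If $p\le2$,** then $E\le p(\lambda-x)/2<z/2$, contradicting (3).

**If $p\ge3$,** consider $y\in[x,\lambda/2]$. No machine carrying a block is counted by $N(y)$, so $N(y)\le p$. On the other hand,

$$\frac Ry\ge\frac{2z}\lambda>2(p-1)\ge p+1 .$$

Hence $\Delta\ge\lambda/2-x$, and

$$\frac z2+\Delta>\frac{(p-1)\lambda}2+\frac\lambda2-x=E,$$

again contradicting (3). ∎

## 5. Proof of Theorem 1

It remains to find a suitable guess $d$. Let $S=\sum_jt(j,1)$, so that $S/m\le\mathrm{OPT}\le S$.

Say that a value $D$ *passes* if every job has a least $k_j$ with $t(j,k_j)\le D$, and these choices have total work at most $mD$. Binary search tests this in time $O(n\log 2m)$. Every $D\ge\mathrm{OPT}$ passes.

Let $D$ be the first of $S/m,\ 2S/m,\ 4S/m,\dots$ that passes. Finding it takes time $O(n\log^2 2m)=O(nm)$, and $D/2\le\mathrm{OPT}$. The corresponding allotment is $3D$-good, because all its jobs are flat for the guess $3D$.

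Now bisect the interval $[L,U]=[D/2,\,3D]$ using Lemma 2. If the midpoint has a good allotment, it becomes $U$. Otherwise it becomes $L$. Throughout, $L\le\mathrm{OPT}$ and we hold a $U$-good allotment.

Initially $U-L\le5\,\mathrm{OPT}$, so after $O(\log\frac1\varepsilon)$ rounds we have $U\le(1+\frac\varepsilon2)\mathrm{OPT}$. Proposition 3 then gives a contiguous schedule of makespan at most

$$\lambda U\le(\lambda+\varepsilon)\,\mathrm{OPT}.$$

The total running time is $O(nm\log\frac1\varepsilon)$. ∎
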